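# A Short Proof of Decidability for Non-negative Linear Dynamical Systems under Floating-point Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear dynamical system under floating-point rounding repeatedly multiplies a vector by a fixed matrix, keeping a fixed number of significant digits and an unbounded exponent. Lefaucheux, Ouaknine, Purser and Sharifi proved that the orbits of non-negative systems are pseudo-periodic, and deduced that MSO model checking against semialgebraic predicates is decidable for them.

We give a short, self-contained proof. One induction, which removes the smallest coordinates, replaces their analysis of strongly connected components, and the period is found by guessing and checking. We also shorten their proof that reachability is undecidable once negative entries are allowed.

## 1 Introduction

A loop whose body is a linear assignment is among the simplest programs one might wish to verify. Here is an example:

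```
x1, x2, x3, x4 = 1, 0, 1, 0
while true:
    x1, x2, x3, x4 = 10*x2, 10*x1, x3, x1 + x3
```

In exact arithmetic, successive iterations give $x_4$ the values $2, 1, 101, 1, 10001, 1,\dots$. A machine that keeps two significant digits produces $2, 1, 100, 1, 10000, 1,\dots$ instead. The small summand is soon lost. From then on the mantissas repeat and the exponents move at constant speed, with one speed at even times and another at odd times.

Lefaucheux, Ouaknine, Purser and Sharifi [6] showed that every loop with non-negative coefficients and initial values eventually behaves in this way. They model the loop as a linear dynamical system (LDS) whose state is rounded after each step. Only the mantissa has bounded length, so the state space is infinite.

### Our results

We give simpler proofs of the two theorems of [6].

**Theorem 1.** *Point-to-point reachability for LDS under floating-point rounding is undecidable, for every precision $p\ge1$.*

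**Theorem 2.** *Given a non-negative LDS, semialgebraic targets $Y_1,\dots,Y_k$ and an MSO formula $\phi$ over these targets, one can decide whether the characteristic word of the rounded orbit satisfies $\phi$.*

Our main concern is Theorem 2 and the structural result behind it, the effective pseudo-periodicity of the orbit (Theorem 3). The proof in [6] splits each coordinate into phases and bounds the spread of values in each strongly connected component. It then treats top and lower components separately, and gives a procedure to decide whether a component will ever again come close to those that feed it.

We need none of these steps. We sample the orbit so that no coordinate is much smaller than those it reads. A coordinate that is infinitely often near the minimum then repeats, by the pigeonhole principle. The remaining coordinates eventually become too large to notice it, and we continue with them. This argument need not be effective, because a proposed period can be checked by the same sign computation that evaluates the targets. Like [6], we obtain no complexity bound for model checking.

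For Theorem 1 we store the counters of a Minsky machine in negative exponents. Control information then lives at a fixed scale, and one two-step filter does all the branching.

### Related work

Without rounding, point-to-point reachability is decidable in polynomial time [4], while model checking includes the Skolem and Positivity problems even for non-negative systems [1]; see [5] for a survey. Rounding to a fixed grid is studied in [2].

To our knowledge, [6] contains the only earlier proofs of Theorems 1–3. We take three ideas from it:

- vectors of bounded spread must repeat up to a power of ten;
- much smaller inputs eventually cease to matter;
- adding and then subtracting a large number acts as a filter.

The proof of Lemma 2 is the classical argument that sums of a fixed number of unit fractions contain no increasing sequence, due to Sierpiński [10] and extended to weighted sums by Nathanson [8]. Passing to an idempotent power and searching for a checkable certificate are standard devices. Growth rates that depend on the phase are familiar from the powers of reducible matrices in max algebra [9]. The only results we use without proof are those of Minsky [7] and Büchi [3].

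*Organisation.* Section 2 fixes the model and Section 3 proves Theorem 1. Section 4, which can be read independently of Section 3, establishes pseudo-periodicity. Section 5 derives Theorem 2.

## 2 Preliminaries

### 2.1 Linear dynamical systems and rounding functions

Fix a precision $p\ge1$. A *float* is either $0$ or a number $\pm m\cdot10^\alpha$, where $\alpha\in\mathbb Z$ and $m\in[0.1,1)$ has $p$ decimal digits. (All our proofs work in any integer base.) We write $\mathbb F$ for the set of non-negative floats, and note:

**(F)** A compact subinterval of $(0,\infty)$ contains only finitely many floats.

As in [6], the rounding $[a]$ of a real $a$ is obtained by keeping its first $p+1$ significant digits and taking a nearest float, with ties broken by a fixed rule. Rounding fixes floats and has the following properties.

**(R1)** It is *log-bounded*: there is a constant $c$ with $a/c\le[a]\le ca$ for all $a\ge0$.

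**(R2)** It is *mantissa-based*: $[10^ka]=10^k[a]$ for all $k\in\mathbb Z$.

**(R3)** It is *$(p+1)$-finite*: it ignores all digits after the first $p+1$. Thus it is constant on each of the finitely many *cells* $[k\cdot 10^{-p-1},(k+1)\cdot 10^{-p-1})$ that partition $[0.1,1)$.

Sections 4 and 5 use no other property of rounding.

**Definition 1.** An *LDS* is a pair $(M,x)$ with $M\in\mathbb Q^{d\times d}$ and $x\in\mathbb Q^d$. Put $f(z)=[Mz]$, where each entry of the exact product is rounded. The *rounded orbit* is given by $x^{(0)}=[x]$ and $x^{(t+1)}=f(x^{(t)})$. The LDS is *non-negative* if all entries of $M$ and $x$ are.

For non-negative sequences $u,v$, we write $u\lesssim v$ if $u_n\le Cv_n$ for some constant $C$ and all $n$. We write $u\asymp v$ if $u\lesssim v$ and $v\lesssim u$. For sequences of vectors, both relations are read entrywise.

### 2.2 Model checking

A set $Y\subseteq\mathbb R^d$ is *semialgebraic* if it is described by a Boolean combination of polynomial inequalities. We take the coefficients to be rational; real algebraic ones would do equally well.

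Given such targets $Y_1,\dots,Y_k$, the *characteristic word* of the orbit has $t$-th letter $w_t=\{j: x^{(t)}\in Y_j\}$. The *model-checking problem* is to decide whether this word satisfies a given formula of monadic second-order logic (MSO). The *point-to-point reachability problem* is to decide whether a given vector occurs in the orbit.

We use Büchi's theorem [3] in this form: given finite words $u,v$, with $v$ non-empty, and an MSO formula $\phi$, it is decidable whether $uv^\omega$ satisfies $\phi$.

## 3 Undecidability of point-to-point reachability

A *two-counter machine* has finitely many states, one of which is halting. Every other state either increments or decrements a counter and moves to a successor, or chooses between two successors by testing a counter for zero. We may assume that a zero counter is never decremented. It is undecidable whether such a machine halts when started with both counters at zero [7].

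Put $B=10^{p+1}$ and $\operatorname{filter}(w,h)=[[w+h]-h]$.

**Lemma 1.** *Let $w\in\{0,1,B^{-1},B^{-2},\dots\}$. Then $\operatorname{filter}(w,0)=w$ and $\operatorname{filter}(w,B)=0$. Moreover, $\operatorname{filter}(w,1)$ is $1$ if $w=1$ and $0$ otherwise.*

*Proof.* If $h$ is a power of ten and $0\le w\le h/B$, then $[w+h]=h$ by (R3), so the result is $0$. In the remaining cases, $h=0$ and $w=h=1$, both operations are exact. ∎

*Proof of Theorem 1.* Give each state a triple of variables $(s,u,v)$. When the machine is in state $\ell$ with counter values $a,b$, the triple of $\ell$ is $(1,B^{-a},B^{-b})$ and all other triples are zero.

To simulate a step, every state sends triples to its successors, and the new triple of a state is the sum of those it receives. We describe the instructions on the first counter; the second is symmetric.

- An increment sends $(s,u/B,v)$, and a decrement sends $(s,Bu,v)$.
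- A test computes $e=\operatorname{filter}(u,s)$. By Lemma 1, $e=1$ if the machine is in this state and the counter is zero, and $e=0$ otherwise. For each $w\in\{s,u,v\}$ it then computes $w'=\operatorname{filter}(w,Be)=(1-e)w$. It sends $(s',u',v')$ to the non-zero branch and $(s-s',u-u',v-v')$ to the zero branch.
- The halting state sends nothing.

At most one non-zero triple is sent, so the sums are exact and encode the next configuration.

A step therefore consists of five rounded linear maps: two compute the bits $e$, two compute the values $w'$, and the last forms the sums. The first four carry along the values still needed, and the last clears the auxiliary variables. Take five copies of all variables, and let the $k$-th map write from copy $k$ into copy $k+1$, cyclically. This is a single LDS, which we start with the initial configuration in the first copy and zero elsewhere. Its orbit reaches the zero vector exactly when the machine halts. ∎

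*Remark 1.* Theorem 2 needs the initial vector to be non-negative, as the proof in [6] also assumes. Write the matrix just constructed as $M^+-M^-$ with $M^\pm\ge0$. The non-negative matrix $\begin{pmatrix}M^+&M^-\\M^-&M^+\end{pmatrix}$ maps $(z,-z)$ to $(Mz,-Mz)$. No rounding in the simulation involves a tie, so its rounded orbit from $(x,-x)$ is $(x^{(t)},-x^{(t)})$. Reachability is thus undecidable for non-negative matrices with signed initial vectors.

## 4 Pseudo-periodic orbits of non-negative LDS

Throughout this section $(M,x)$ is non-negative, so $f$ maps $\mathbb F^d$ to itself.

**Definition 2.** A sequence of numbers $(u_n)$ is *pseudo-periodic* if there are $T\ge1$ and $\alpha\in\mathbb Z$ such that $u_{n+T}=10^\alpha u_n$ for all large $n$. A *scaling* is a diagonal matrix whose diagonal entries are integer powers of ten.

**Theorem 3.** *Given a non-negative LDS, one can compute $N\ge 0$, $T\ge1$ and scalings $\Lambda_0,\dots,\Lambda_{T-1}$ such that*
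$$x^{(t+T)}=\Lambda_{t\bmod T}\;x^{(t)}\qquad\text{for all }t\ge N.\tag{1}$$

Sections 4.1–4.3 show that these constants exist, and Section 4.4 computes them.

### 4.1 Small entries do not affect large ones

A tiny summand can change the rounding of a number that lies just below the end of its cell. We first show that the numbers we actually round cannot lie arbitrarily close below it. Let $\Sigma=\{(Mz)_i: z\in\mathbb F^d,\ 1\le i\le d\}$.

**Lemma 2.** *There is $\varepsilon>0$ such that $[a+b]=[a]$ whenever $a\in\Sigma$ and $0\le b\le\varepsilon a$.*

*Proof.* We claim that $\Sigma$ contains no bounded strictly increasing sequence. Suppose $(Mz^{(n)})_i$ were one; passing to a subsequence, we may take $i$ fixed. For each $j$ with $M_{ij}>0$, the floats $z_j^{(n)}$ are bounded. By (F) they have no strictly increasing subsequence, so they have a non-increasing one. Extracting such a subsequence for each $j$ in turn makes $(Mz^{(n)})_i$ non-increasing, a contradiction.

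Hence there is $\varepsilon>0$ such that $\Sigma$ misses $[\theta-\varepsilon,\theta)$ for each of the finitely many right endpoints $\theta$ of cells. If $a\in[0.1,1)$, then $a$ and $a+b$ therefore lie in the same cell. Any other $a>0$ reduces to this case by (R2), and $a=0$ forces $b=0$. ∎

Say that $z,z'\in\mathbb F^d$ *agree above* $\delta\ge0$ if, for every $j$, either $z_j=z'_j$ or both are at most $\delta$.

**Lemma 3.** *There is a constant $K$ such that, if $z,z'$ agree above $\delta$, then $f(z),f(z')$ agree above $K\delta$.*

*Proof.* Let $m$ be the largest row sum of $M$, and fix $i$. Write $(Mz)_i=a+b$ and $(Mz')_i=a+b'$, where $a\in\Sigma$ collects the terms with $z_j=z'_j$. Then $0\le b,b'\le m\delta$. If $m\delta\le\varepsilon a$, both numbers round to $[a]$ by Lemma 2. Otherwise $a<m\delta/\varepsilon$, and by (R1) both roundings are at most $cm(1+1/\varepsilon)\delta$. ∎

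### 4.2 Sampling the orbit

The zero patterns of the powers of $M$ form a finite semigroup, which must contain an idempotent. So there is $P\ge1$ such that $A=M^P$ and $A^2$ have the same zero pattern. Fix $r$ with $P\le r<2P$, and put
$$g=f^P,\qquad y^{(n)}=x^{(r+nP)},\qquad D_i=\{i\}\cup\{j:A_{ij}>0\}.$$
Thus $y^{(n+1)}=g(y^{(n)})$, and $g$ commutes with multiplication by powers of ten. We write $y_i$ for the sequence $(y_i^{(n)})_{n\ge0}$.

**Lemma 4.** *For every coordinate $i$:*

*(a) $g(z)_i$ depends only on the entries of $z$ in $D_i$, and $D_j\subseteq D_i$ for all $j\in D_i$;*

*(b) $y_i^{(n+1)}\asymp y_i^{(n)}$, and $y_j\lesssim y_i$ for all $j\in D_i$.*

*Proof.* (a) The entry $g(z)_i$ can depend on $z_j$ only through a chain of $P$ non-zero entries $M_{ik_1},M_{k_1k_2},\dots,M_{k_{P-1}j}$, and such a chain gives $A_{ij}>0$. If $A_{ij}>0$ and $A_{jk}>0$, then $(A^2)_{ik}>0$, and so $A_{ik}>0$.

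(b) By (R1), $c^{-P}Az\le g(z)\le c^PAz$ for all $z\in\mathbb F^d$. Corresponding entries of $A$ and $A^2$ are within a constant factor of each other. Writing $y^{(-1)}=x^{(r-P)}$, we get
$$y^{(n)}\asymp Ay^{(n-1)}\asymp A^2y^{(n-1)}\asymp Ay^{(n)}\asymp y^{(n+1)}.$$
This is the first claim. It also gives $A_{ij}y_j\le(Ay)_i\asymp y_i$, which is the second. ∎

In particular, each $y_i$ is either identically zero or always positive.

### 4.3 Removing the smallest coordinates

Call a set $U$ of coordinates *dominant* if, for every $i\in U$, the sequence $y_i$ is positive and $y_j=o(y_i)$ for all $j\notin U$. We write $z|_U$ for the vector $z$ with its entries outside $U$ set to zero.

**Lemma 5.** *If $U$ is dominant, then $y_i$ is pseudo-periodic for every $i\in U$.*

*Proof.* We use induction on $|U|$, the empty set being trivial. For non-empty $U$, put
$$\mu_n=\min_{i\in U}y_i^{(n)},\qquad L=\{i\in U: y_i^{(n)}/\mu_n\not\to\infty\}.$$
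Some coordinate attains the minimum infinitely often, so $L\ne\emptyset$. It suffices to show that the coordinates in $L$ are pseudo-periodic and that $U\setminus L$ is dominant.

*Step 1: $U$ eventually evolves on its own.* Let $\delta_n$ be the largest entry of $y^{(n)}$ outside $U$, or $0$ if there is none. The vectors $y^{(n)}$ and $y^{(n)}|_U$ agree above $\delta_n$. By Lemma 3, $y^{(n+1)}$ and $g(y^{(n)}|_U)$ agree above $K^P\delta_n$. For $i\in U$, dominance and Lemma 4(b) give $\delta_n=o(y_i^{(n+1)})$. Hence, for all large $n$,
$$y_i^{(n+1)}=g(y^{(n)}|_U)_i\qquad\text{for all }i\in U.\tag{2}$$

*Step 2: the coordinates in $L$ are pseudo-periodic.* Let $i\in L$ and $S=U\cap D_i$. By (2) and Lemma 4(a), for all large $n$,
$$y^{(n+1)}|_S=g(y^{(n)}|_S)|_S.\tag{3}$$
For $j\in S$ we have $\mu\le y_j\lesssim y_i$ by Lemma 4(b). Since $i\in L$, there is a constant $C$ such that, for infinitely many $n$, all entries of $y^{(n)}$ in $S$ lie in $[\mu_n,C\mu_n]$. By (F), this leaves finitely many possibilities for $y^{(n)}|_S$ up to a power of ten. So
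$$y^{(n+T)}|_S=10^\alpha\, y^{(n)}|_S$$
for some $T\ge1$, some $\alpha\in\mathbb Z$, and some $n$ from which (3) holds. As $g$ commutes with powers of ten, (3) carries this equality to all later $n$. Since $i\in S$, the sequence $y_i$ is pseudo-periodic.

*Step 3: $U\setminus L$ is dominant.* By Step 2, each $j\in L$ satisfies $y_j^{(n)}\asymp\rho_j^n$ for some real $\rho_j>0$. For large $n$ the minimum $\mu_n$ is attained in $L$, so $\mu_n\asymp\rho^n$, where $\rho=\min_{j\in L}\rho_j$. The definition of $L$ rules out $\rho_j>\rho$, so $y_j\asymp\mu$ for every $j\in L$. Therefore $y_j=o(y_i)$ for all $j\in L$ and $i\in U\setminus L$. The same holds for $j\notin U$, because $U$ is dominant. ∎

The set of positive coordinates is dominant, and zero sequences are pseudo-periodic. So $(x_i^{(r+nP)})_n$ is pseudo-periodic for every $i$ and every $r$ with $P\le r<2P$. Taking $T$ to be $P$ times a common multiple of these finitely many periods, and $N$ large enough, we obtain (1).

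### 4.4 Computing the constants

The next lemma serves both here and in Section 5.

**Lemma 6.** *Given a semialgebraic set $Y$, a vector $v\in\mathbb Q^d$ and a scaling $\Lambda$, one can compute $n_0$ such that the truth value of $\Lambda^nv\in Y$ is the same for all $n\ge n_0$.*

*Proof.* Evaluate a polynomial from the description of $Y$ at $\Lambda^nv$, and collect terms with equal exponents. The result is either identically zero or of the form $\sum_{k=1}^m a_k10^{\beta_kn}$, with all $a_k\neq0$ and integers $\beta_1>\dots>\beta_m$. In the second case it has the sign of $a_1$ as soon as $10^n|a_1|>|a_2|+\dots+|a_m|$. Take $n_0$ large enough for each of the polynomials. ∎

*Proof of Theorem 3.* Enumerate all candidates $(N,T,\Lambda_0,\dots,\Lambda_{T-1})$. We know that one of them satisfies (1), so it is enough to decide whether a given one does.

Let $\tilde x$ be the sequence that equals the orbit at times $t<N+T$ and is continued by the rule (1). The candidate is correct exactly when $\tilde x$ is the orbit, that is, when $\tilde x^{(t+1)}=[M\tilde x^{(t)}]$ for all $t\ge N$.

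Write $t=s+nT$ with $N\le s<N+T$, and fix $s$ and a coordinate $i$. Let $\Lambda=\Lambda_{s\bmod T}$, and let $\lambda$ be the $i$-th diagonal entry of $\Lambda_{(s+1)\bmod T}$. The condition to check is $[(M\Lambda^n\tilde x^{(s)})_i]=\lambda^n\tilde x_i^{(s+1)}$ for all $n\ge0$. By (R2), it says that
$$(\Lambda/\lambda)^n\,\tilde x^{(s)}\in Y=\{v\ge0:[(Mv)_i]=\tilde x_i^{(s+1)}\}\qquad\text{for all }n\ge0.$$
By (R1)–(R3), the non-negative reals that round to a given float form a computable finite union of intervals with rational endpoints. So $Y$ is semialgebraic, and Lemma 6 leaves only finitely many $n$ to test. ∎

*Remark 2.* Theorem 3 of [6] is worded with one growth rate per coordinate. It is proved there after splitting each coordinate into $Q$ phases, where $Q$ is the least common multiple of the lengths of the simple cycles in the graph of $M$. In the original coordinates the rate must be allowed to depend on the phase, as $x_4$ in the introduction shows.

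Our theorem also gives the statement for the split system. Any walk of length at least $d$ can be lengthened by $Q$, so the supports of $M^d,M^{d+Q},\dots$ increase and eventually stabilise. Thus $M^s$ and $M^{s+Q}$ have the same zero pattern for some $s$, and by (R1),
$$x^{(t+s)}\asymp M^sx^{(t)}\asymp M^{s+Q}x^{(t)}\asymp x^{(t+s+Q)}.$$
Taking $T$ to be a multiple of $Q$, we see that on phases congruent modulo $Q$ a coordinate either has a common rate or eventually vanishes.

## 5 Decidability of model checking

It remains to observe that the characteristic word is effectively eventually periodic.

*Proof of Theorem 2.* Compute $N$, $T$ and the scalings of Theorem 3. For $N\le s<N+T$ and $n\ge0$ we have
$$x^{(s+nT)}=\Lambda_{s\bmod T}^{\,n}\,x^{(s)}.$$
Apply Lemma 6 to each such $s$ and each target $Y_j$, and let $n_0$ be the largest threshold obtained. Then $w_{t+T}=w_t$ for all $t\ge N+n_0T$. So the characteristic word is $uv^\omega$, where $u$ and $v$ are read off from the first $N+(n_0+1)T$ vectors of the orbit. By Büchi's theorem, we can decide whether it satisfies $\phi$. ∎
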